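\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gap}{\mathsf{g}}
\newcommand{\prt}{\mathsf{p}}

\title[Weighted words and the maximum principle]{Weighted words and the maximum principle: which Andrews--Gordon series come from difference conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

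\begin{abstract}
The method of weighted words pairs a set of colored partitions, defined by difference conditions, with a multiple $q$-series of Andrews--Gordon type, or Nahm sum. We determine which series arise in this way. A series with matrix $A$ is the generating function of a finite system of difference conditions, each summation index counting the particles of one color, if and only if $A$ satisfies the maximum principle of potential theory. When it does, a form of Bressoud's algorithm produces the conditions. When it does not, no finite automaton generates the series. The criterion holds for the series attached to every pair of Dynkin diagrams of type $ADET$, and in particular turns the $E_8$ Rogers--Ramanujan identity into an explicit partition theorem. For positive definite matrices with non-negative entries, it always holds up to rank three and can fail in rank four.
\end{abstract}
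\maketitle

\section{Introduction}
\subsection{History}
\subsubsection{From difference conditions to multiple series}
To partition an integer $N\geq 0$ is to write it as an unordered sum of positive integers, the parts. Many of the best known theorems on partitions come in two forms, one combinatorial and one analytic. With the notation $(x;q)_m=\prod_{k=0}^{m-1}(1-xq^k)$, the first Rogers--Ramanujan identity reads
\begin{equation}
\sum_{n\geq 0}\frac{q^{n^2}}{(q;q)_n}=\frac{1}{(q;q^5)_\infty(q^4;q^5)_\infty}.
\end{equation}
It becomes a statement on partitions because the $n$th term of the sum counts the partitions into $n$ parts that differ by at least two. Andrews \cite{An74b} found the multiple series that play the same role for Gordon's theorem.

This correspondence is the basis of the method of weighted words. Alladi and Gordon \cite{AG93} refined Schur's partition theorem by using parts in three colors $ab,a,b$, with the minimal differences
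\begin{equation}\label{eq:ag}
\bordermatrix{&ab&a&b\cr ab&2&2&2\cr a&1&1&2\cr b&1&1&1}
\end{equation}
between a part (row) and the next smaller one (column). Their theorem amounts to the key identity
\begin{equation}\label{eq:key}
\sum_{i,j,k\geq 0}\frac{q^{\binom{i+j+k+1}{2}+\binom{k+1}{2}}\,a^ib^j(ab)^k}{(q;q)_i(q;q)_j(q;q)_k}=(-aq;q)_\infty(-bq;q)_\infty,
\end{equation}
in which each summation index counts the parts of one color. Dousse \cite{Do17} applied the method to an identity of Siladi\'c \cite{Si02}. Konan \cite{Ko20} extended that identity to every matrix of minimal differences with entries in $\{0,1\}$. He regards a colored part as a \emph{particle} and its size as a \emph{potential}, and he reads Bressoud's bijection \cite{Br80} as a sequence of crossings in which energy passes from one particle to another. We keep this vocabulary.

In 1974, Andrews \cite{An74a} formalized difference conditions as linked partition ideals, and conjectured that they always lead to multiple series of this general shape. Such series have since been found for many families, see for instance \cite{CL20,Ku19,TT24}.

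\subsubsection{From multiple series to difference conditions}
Often the series comes first. Statistical mechanics supplies many identities whose sum side is known long before any set of partitions \cite{KKMM93,Na07,Za07}. A famous one was conjectured by Kedem, Klassen, McCoy and Melzer \cite{KKMM93} and proved by Warnaar and Pearce \cite{WP94}. Its right side is the vacuum character of the Ising model.

\begin{theo}[Warnaar--Pearce]\label{theo:wp}
If $C$ is the Cartan matrix of $E_8$, then
\[
\sum_{n_1,\ldots,n_8\geq 0}\frac{q^{n\cdot C^{-1}n}}{(q;q)_{n_1}\cdots(q;q)_{n_8}}=\prod_{\substack{m\geq 1\\ m\equiv\pm2,\pm3,\pm4,\pm5\ (\mathrm{mod}\ 16)}}\frac{1}{1-q^m}.
\]
\end{theo}

Any such sum counts colored partitions if the conditions are allowed to be global. In the quasi-particle bases of \cite{Ge96,MP12}, for example, the smallest part of one color depends on the total number of parts of the other colors. The theorems of Rogers--Ramanujan, Schur and Siladi\'c say more, because their conditions are local. This raises the problem opposite to Andrews' conjecture:
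\begin{center}
\emph{which multiple series count partitions with local difference conditions?}
\end{center}
Chern \cite{Ch20} treated this as a factorization problem for $q$-difference systems, and solved instances of it by growing binary trees from a recurrence. Dotsenko, Feigin and Reineke \cite{DFR22} found quadratic Gr\"obner bases, and hence difference conditions, for a special family of matrices. The recent proofs of the Kanade--Russell identities \cite{Mi26,Xi26} and of the conjectures of Capparelli, Meurman, Primc and Primc \cite{Ya26}, like the identities drawn from perfect crystals in \cite{Ha26}, concern particular families of partitions. To our knowledge, no criterion was available for a general series. We give one here.

\subsection{Statement of Results}
Write $\N=\Z_{\geq0}$, and let $[r]=\{1,\ldots,r\}$ be the set of colors. Fix a symmetric $r\times r$ integer matrix $A$, positive integers $d_1,\ldots,d_r$, and $\beta\in\Z^r$. The \emph{Andrews--Gordon series} attached to these data is
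\begin{equation}\label{eq:F}
F=\sum_{n\in\N^r}\frac{q^{E(n)}\,x_1^{n_1}\cdots x_r^{n_r}}{\prod_{i=1}^r(q^{d_i};q^{d_i})_{n_i}},
\qquad
E(n)=\sum_iA_{ii}\binom{n_i}{2}+\sum_{i<j}A_{ij}n_in_j+\sum_i\beta_in_i.
\end{equation}
Rational data reduce to this case when $q$ is replaced by one of its powers.

We denote by $k_i$ the particle of potential $k$ and color $i$. A \emph{scale} is a vector $s$ of $r$ positive integers, and the \emph{level} of $k_i$ is $\lev(k_i)=k/s_i$. Difference conditions compare levels. Ordinary colored partitions have the scale $\one=(1,\ldots,1)$. Other scales occur when a particle of color $i$ is a cluster of $s_i$ nearly equal parts, as in the series for Gordon's theorem.

\begin{deff}\label{def:adm}
The scale $s$ is \emph{admissible} for $A$ if, for every $J\subset[r]$, there is a vector $\rho^J\in\R_{\geq0}^r$ supported in $J$ such that
\[
(A\rho^J)_j=s_j\quad\text{for }j\in J,\qquad (A\rho^J)_j\leq s_j\quad\text{for }j\notin J.
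\]
It is \emph{strictly admissible} if the vectors $\rho^J$ can be chosen so that the last inequalities are strict.
\end{deff}

Our main result is the following.

\begin{theo}\label{theo:main}
The series $F$ is the generating function of a finite system of difference conditions with scale $s$, where $x_i$ counts the particles of color $i$, if and only if $s$ is admissible for $A$.
\end{theo}

The precise version, which also covers all finite automata, is Theorem \ref{theo:explicit}. The criterion does not involve $d$ or $\beta$. For a positive definite $A$, it says that $A_J^{-1}s_J\geq0$ for every principal submatrix $A_J$, so the existence of a scale is a question of linear programming.

When $A$ has non-negative entries, the partitions can be written down. Order the particles by level, and by color when the levels are equal: $k_i\succeq l_j$ if $k/s_i>l/s_j$, or if $k/s_i=l/s_j$ and $i\geq j$. Let $\I_s$ be the set of finite sequences $(\pi_1,\ldots,\pi_t)$ of particles $\pi_u=(\lambda_u)_{c_u}$ such that $\lambda_u\equiv\beta_{c_u}\pmod{d_{c_u}}$ and
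\begin{align}
\big(\lambda_u-A_{c_uc_{u+1}}-\cdots-A_{c_uc_v}\big)_{c_u}&\succeq\pi_v&&\text{for }1\leq u<v\leq t,\label{eq:cond}\\
\lambda_u-A_{c_uc_{u+1}}-\cdots-A_{c_uc_t}&\geq\beta_{c_u}&&\text{for }1\leq u\leq t.\label{eq:ground}
\end{align}
We call \eqref{eq:cond} the condition $(u,v)$ and \eqref{eq:ground} the condition $(u,t+1)$. The \emph{range} of the condition $(u,v)$ is $v-u$.

\begin{theo}\label{theo:ideal}
Suppose that $A_{ij}\geq0$, $A_{ii}>0$ and $d_i\mid A_{ij}$ for all $i,j$, and let $s$ be a scale.
\begin{enumerate}
\item The set $\I_s$ is closed under deleting particles, and
$F=\sum_{\pi\in\I_s}x_{c_1}\cdots x_{c_t}\,q^{\lambda_1+\cdots+\lambda_t}$.
\item If $s$ is strictly admissible, there is an integer $K$ such that the conditions of range at most $K$ imply all the others.
\item If $s$ is not admissible, there is no such $K$.
\end{enumerate}
\end{theo}

In case (2), $\I_s$ is thus a partition ideal of finite order. It is defined by finitely many initial conditions and by the translates of finitely many forbidden patterns. For the series \eqref{eq:key}, with $ab<a<b$ and $s=\one$, the conditions \eqref{eq:cond} of range one are exactly \eqref{eq:ag}.

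\begin{ex}\label{ex:run}
Take two colors $a<b$, the matrix $A=\left(\begin{smallmatrix}2&1\\1&3\end{smallmatrix}\right)$, and $d=\beta=s=(1,1)$. Then $\I_s$ consists of the partitions into positive parts with the minimal differences
\[
\bordermatrix{&a&b\cr a&2&2\cr b&1&3}
\]
that avoid the patterns $\big((k+3)_b,(k+2)_a,k_b\big)$.
\end{ex}

The next corollary shows how far the criterion reaches. The Cartan matrix of the tadpole $T_n$ is that of $A_n$ with its last diagonal entry replaced by $1$.

\begin{cor}\label{cor:list}
\leavevmode
\begin{enumerate}
\item If $C$ and $C'$ are Cartan matrices of type $A$, $D$, $E$ or $T$, then $C\otimes C'^{-1}$ has a strictly admissible scale.
\item So does every positive definite matrix with non-negative entries and $r\leq3$.
\item The positive definite matrix
\begin{equation}\label{eq:four}
\begin{pmatrix}8&0&2&3\\0&6&5&3\\2&5&5&3\\3&3&3&3\end{pmatrix}
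\end{equation}
has no admissible scale.
\end{enumerate}
\end{cor}

The matrices in (1) form the main family in Nahm's problem \cite{Na07,Za07}, so all these series come from difference conditions. For the pair $(A_1,E_8)$ we obtain the following partition theorem.

\begin{cor}\label{cor:e8}
Let $C$ be the Cartan matrix of $E_8$, and put $A=2C^{-1}$, $d=\one$, $\beta_i=(C^{-1})_{ii}$ and $s=C^{-1}\one$. The number of partitions of $N$ into parts congruent to $\pm2,\pm3,\pm4,\pm5$ modulo $16$ equals the number of eight-colored partitions in $\I_s$ whose potentials sum to $N$. The set $\I_s$ is defined by conditions of bounded range.
\end{cor}

\begin{ex}
For $N=8$, the first set consists of $(5,3)$, $(4,4)$, $(4,2,2)$, $(3,3,2)$ and $(2,2,2,2)$. If $a,b,c,e$ are the colors with $\beta_i=2,4,6,8$, the second consists of $(8_a)$, $(8_b)$, $(8_c)$, $(8_e)$ and $(6_a,2_a)$.
\end{ex}

The criterion also explains the restriction to the entries $0$ and $1$ in \cite{Ko20}. Take a partition whose parts differ by at least $\epsilon\geq1$. Starting from the smallest parts, merge disjoint pairs of consecutive parts that differ by exactly $\epsilon$. Let $F_\epsilon$ be the generating function in which $x_1$ counts the single parts and $x_2$ the pairs. For $\epsilon=1$, Konan's theorem describes $F_\epsilon$ by difference conditions that compare the potentials of single parts and of pairs directly, that is, with scale $(1,1)$.

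\begin{cor}\label{cor:sil}
The series $F_\epsilon$ comes from a finite system of difference conditions with scale $s$ if and only if
\[
\frac{2\epsilon}{\epsilon+1}\leq\frac{s_2}{s_1}\leq2.
\]
In particular, the scale $(1,1)$ is possible only for $\epsilon=1$.
\end{cor}

Section \ref{sec:setup} contains the definitions and the full form of Theorem \ref{theo:main}. The algorithm is described in Section \ref{sec:maps}. We prove the theorems in Section \ref{sec:proof} and the corollaries in Section \ref{sec:cor}. Section \ref{sec:end} discusses the limits of the result.

\section{The setup}\label{sec:setup}
Inequalities between vectors are meant coordinatewise. We write $e_i$ for the $i$th unit vector, $|n|=\sum_in_i$ and $x^n=\prod_ix_i^{n_i}$. The \emph{charge} of a sequence of particles is the vector $n$ that counts them by color, and its \emph{energy} is the sum of their potentials. Generating functions are sums of $x^{\text{charge}}q^{\text{energy}}$.

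\begin{deff}\label{def:system}
A \emph{finite system of difference conditions} with scale $s$ consists of the following data.
\begin{itemize}
\item A finite set $\C$ of states. Each state $c$ has a color $\tau(c)\in[r]$ and an offset $\delta(c)\in\Z$. For a \emph{height} $m\in\N$, the pair $(m,c)$ is a particle of color $\tau(c)$ and potential $ms_{\tau(c)}+\delta(c)$.
\item An eventually periodic set $\Delta(c,c')\subset\N$ for each $c\in\C$ and $c'\in\C\sqcup\{o\}$, where $o$ is a ground symbol.
\end{itemize}
Its partitions are the sequences $(m_1,c_1),\ldots,(m_t,c_t)$ with $t\geq0$ and $m_u-m_{u+1}\in\Delta(c_u,c_{u+1})$ for $1\leq u\leq t$, where $(m_{t+1},c_{t+1})=(0,o)$. We require a uniform bound on the number of particles of a partition that have the same height.
\end{deff}

Minimal difference conditions correspond to sets $\Delta(c,c')$ that are intervals. Several states per color are needed for conditions that depend on residues, as in Siladi\'c's theorem, or on several consecutive parts, as in Gordon's. To make the negative half of our result independent of these choices, we also use a wider notion.

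\begin{deff}\label{def:auto}
An \emph{automaton} with scale $s$ is a finite directed multigraph with an initial vertex and a set of final vertices, in which each edge $\gamma$ has a charge $\alpha(\gamma)\in\N^r$ and an offset $\delta(\gamma)\in\Z$. A path with edges $\gamma_0,\ldots,\gamma_{L-1}$ has
\[
\text{charge }\sum_{m=0}^{L-1}\alpha(\gamma_m)\qquad\text{and}\qquad\text{energy }\sum_{m=0}^{L-1}\big(\delta(\gamma_m)+m\,s\cdot\alpha(\gamma_m)\big).
\]
The generating function of the automaton is that of the paths from the initial vertex to a final vertex.
\end{deff}

Linked partition ideals \cite{An74a,Ch20} and their extension by regular languages \cite{TT24} are described by automata of this kind.

For $n\in\R_{\geq0}^r$, put
\[
T(n)=\max_{j\in[r]}\frac{(An)_j}{s_j}.
\]

\begin{theo}\label{theo:explicit}
For every series \eqref{eq:F} and every scale $s$, the following are equivalent.
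\begin{enumerate}
\item $F$ is the generating function of a finite system of difference conditions with scale $s$.
\item $F$ is the generating function of an automaton with scale $s$.
\item The scale $s$ is admissible for $A$.
\item \emph{(Maximum principle.)} For every non-zero $n\in\R_{\geq0}^r$, the maximum $T(n)$ is positive and is attained at a color $j$ with $n_j>0$.
\end{enumerate}
\end{theo}

Conditions (3) and (4) are familiar in other subjects. In potential theory, $\rho^J$ is an equilibrium measure of $J$, and the passage between equilibrium and the maximum principle is classical \cite{CD56,Ni57}. In linear complementarity, the vectors described in the next lemma were studied by Pang and Chandrasekaran \cite{PC85}. What is new is the equivalence with (1) and (2).

\begin{lem}\label{lem:pd}
Let $A$ be positive definite. Then $s$ is admissible if and only if $A_J^{-1}s_J\geq0$ for all non-empty $J$. It is strictly admissible if and only if all these vectors have positive entries.
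\end{lem}
\begin{proof}
The only candidate for $\rho^J$ is $A_J^{-1}s_J$, extended by zeros. Let $j\notin J$, $J'=J\cup\{j\}$ and $\sigma=s_j-(A\rho^J)_j$. On the coordinates in $J'$ we have $A_{J'}(\rho^{J'}-\rho^J)=\sigma e_j$. Hence $\rho^{J'}_j=\sigma\,(A_{J'}^{-1})_{jj}$ has the sign of $\sigma$, and both statements follow.
\end{proof}

\begin{ex}
Kur\c{s}ung\"oz's series \cite{Ku19} for the first Kanade--Russell identity has $A=\left(\begin{smallmatrix}2&3\\3&6\end{smallmatrix}\right)$ and $d=\beta=(1,3)$. The admissible scales are given by $3/2\leq s_2/s_1\leq2$. The second index can therefore count pairs of parts, but not single parts. In Example \ref{ex:run}, they are given by $1/2\leq s_2/s_1\leq3$.
\end{ex}

\section{Bijective maps for Theorem \ref{theo:explicit}}\label{sec:maps}
In this section, $A$ and $s$ are arbitrary.

\subsection{Energy transfer}
Let $\Oo$ be the set of tuples $\mu=(\mu^1,\ldots,\mu^r)$, where $\mu^i$ is a finite non-increasing sequence of non-negative integers. If $\mu^i$ has $n_i$ entries and sum $|\mu^i|$, we give $\mu$ the charge $n$ and the energy $E(n)+\sum_id_i|\mu^i|$. The generating function of $\Oo$ is $F$.

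Shuffle the sequences $\mu^i$ into a single list, and suppose that the $u$th entry $\nu_u$ of the list comes from $\mu^{c_u}$. The particles $(\lambda_u)_{c_u}$ with
\begin{equation}\label{eq:arr}
\lambda_u=\beta_{c_u}+d_{c_u}\nu_u+\sum_{v>u}A_{c_uc_v}
\end{equation}
form an \emph{arrangement} of $\mu$. As $A$ is symmetric, every arrangement has the same charge and energy as $\mu$. Exchanging two adjacent entries of colors $i\neq j$ acts on the corresponding particles by
\[
\Lambda:\ (k_i,\,l_j)\longmapsto\big((l+A_{ij})_j,\,(k-A_{ij})_i\big).
\]
This is the crossing in Bressoud's algorithm \cite{Br80}, read as an energy transfer as in \cite{Ko20}. Any two arrangements of $\mu$ are connected by such crossings. Our task is to choose one arrangement for each $\mu$, in such a way that the chosen ones can be recognized locally.

\subsection{From $\Oo$ to words}
Let $\W$ be the set of infinite words in the letters $\gap$ (gap) and $\prt$ (particle) that contain finitely many letters $\prt$. We define a map $\Phi_s:\Oo\to\W$.

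\medskip
\noindent\textbf{Step 1.} Encode $\mu^i$ by the word $w^i\in\W$ that has one letter $\prt$ for each entry of $\mu^i$, this entry being the number of letters $\gap$ to its left.

\medskip
\noindent\textbf{Step 2.} Start with the vector $y=\beta$, and repeat the following step forever. \emph{Select} the color $i$ for which $y_i/s_i$ is least, taking the smallest such $i$ in case of a tie. Read the first unread letter of $w^i$.
\begin{itemize}
\item If it is $\gap$, replace $y$ by $y+d_ie_i$.
\item If it is $\prt$, \emph{emit} the particle of color $i$ and potential $y_i$, and replace $y$ by $y+Ae_i$.
\end{itemize}
The word $\Phi_s(\mu)$ consists of the letters in the order in which they are read.

\medskip
The two moves are the two terms of the usual recurrence for $F$, on which Chern's trees \cite{Ch20} are also built. The point here is the rule that selects the color.

\begin{ex}
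In Example \ref{ex:run}, take $\mu^a=(1,1)$ and $\mu^b=(1,0)$. Then $w^a=\gap\prt\prt\gap\gap\cdots$ and $w^b=\prt\gap\prt\gap\gap\cdots$, and Step 2 begins as follows.
\[
\begin{array}{|c|ccccccc|}
\hline
y&(1,1)&(2,1)&(3,4)&(5,5)&(7,6)&(7,7)&(8,7)\\
\hline
\text{selected color}&a&b&a&a&b&a&b\\
\text{letter}&\gap&\prt&\prt&\prt&\gap&\gap&\prt\\
\text{particle}&&1_b&3_a&5_a&&&7_b\\
\hline
\end{array}
\]
We obtain $(7_b,5_a,3_a,1_b)$. The scale $(1,2)$ gives $(6_a,4_a,5_b,1_b)$ instead. One passes from the first sequence to the second by two applications of $\Lambda$.
\end{ex}

\subsection{From words to $\Oo$}
Given $w\in\W$, perform Step 2 while reading all the letters from $w$, whichever color is selected. We call this the \emph{run} of $w$. Let $\pi(w)$ be the list of emitted particles, from the last to the first.

\begin{prop}\label{prop:bij}
The map $\Phi_s$ is a bijection, and $\pi(\Phi_s(\mu))$ is an arrangement of $\mu$. Hence $F$ is the generating function of the sequences $\pi(w)$, indexed by $w\in\W$.
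\end{prop}
\begin{proof}
Every run selects every color infinitely often. Indeed, after the last $\prt$, each step raises one coordinate of $y$ and fixes the others. If a color $j$ were never selected again, each other color $i$ could be selected only until $y_i/s_i$ exceeds $y_j/s_j$, which leaves finitely many steps.

It follows that Step 2 reads each $w^i$ entirely. Conversely, for $w\in\W$, the letters read while $i$ is selected form a word $w^i\in\W$, and this inverts $\Phi_s$. When a particle of color $i$ is emitted, $y_i-\beta_i$ is the sum of $d_i$ for each earlier $\gap$ of $w^i$ and of $A_{ij}$ for each earlier particle of color $j$. This is \eqref{eq:arr}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:ideal}(1)]
Under the hypotheses of the theorem, $y$ never decreases and $y_j$ stays in $\beta_j+d_j\N$. Each step offers the least of the $r$ particles $(y_j)_j$ for the order $\succeq$, and the letter decides whether it is emitted. The offered particles increase strictly, so $\pi(w)$ determines $w$. Starting from a vector $y$, a succession of letters $\gap$ offers in increasing order all the particles $k_j$ with $k\in y_j+d_j\N$. These are therefore exactly the possible next particles.

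Suppose that the next particle is $l_i$, and let $y'$ be the vector just after its emission. Just before the emission, the $j$th coordinate is the least $k\in y_j+d_j\N$ with $k_j\succeq l_i$. As $d_j\mid A_{ji}$, we get for $k\equiv\beta_j\pmod{d_j}$
\[
k\geq y'_j\iff (k-A_{ji})_j\succeq l_i\ \text{ and }\ k-A_{ji}\geq y_j.
\]
Iterate this equivalence back to $y=\beta$. It shows that $\pi_u$ can be emitted after $\pi_t,\ldots,\pi_{u+1}$ if and only if it satisfies its congruence and the conditions $(u,v)$ for $u<v\leq t+1$. Thus $w\mapsto\pi(w)$ is a bijection from $\W$ to $\I_s$, and Proposition \ref{prop:bij} gives the generating function. Deleting a particle only weakens the remaining conditions, since $A_{ij}\geq0$.
\end{proof}

\section{Proof of Theorems \ref{theo:explicit} and \ref{theo:ideal}}\label{sec:proof}
We prove the implications $(3)\Rightarrow(4)\Rightarrow(1)\Rightarrow(2)\Rightarrow(3)$ of Theorem \ref{theo:explicit}, and then complete the proof of Theorem \ref{theo:ideal}.

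\subsection{From admissibility to the maximum principle}
\begin{lem}\label{lem:max}
If $s$ is admissible, the maximum principle holds. If $s$ is strictly admissible, there is moreover $\eta>0$ such that
\begin{equation}\label{eq:strict}
(An)_j/s_j\leq T(n)-\eta|n|\qquad\text{whenever }n\geq0\text{ and }n_j=0.
\end{equation}
\end{lem}
\begin{proof}
Let $n\geq0$ be non-zero, with support $J_1$. The vector $\rho^{J_1}$ is non-zero because $s>0$. Subtract from $n$ the largest multiple of $\rho^{J_1}$ that leaves a non-negative vector. The support shrinks, and by repeating this we obtain
\begin{equation}\label{eq:greedy}
n=\ell_1\rho^{J_1}+\cdots+\ell_p\rho^{J_p},\qquad \ell_1,\ldots,\ell_p>0,\qquad J_1\supsetneq\cdots\supsetneq J_p\neq\emptyset.
\end{equation}
Therefore $(An)_j\leq(\ell_1+\cdots+\ell_p)s_j$ for all $j$, with equality for $j\in J_p$. This is the maximum principle.

In the strictly admissible case, the inequality is strict for $j\notin J_1$. The continuous function $T(n)-(An)_j/s_j$ is then positive on the compact set $\{n\geq0: n_j=0,\ |n|=1\}$, and \eqref{eq:strict} follows by homogeneity.
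\end{proof}

\subsection{From the maximum principle to difference conditions}
Assume the maximum principle. By compactness, there is $\eta_0>0$ with $T(n)\geq\eta_0|n|$ for all $n\geq0$. Put
\[
h(y)=\min_j\frac{y_j}{s_j},\qquad \kappa=\max_{i,j}\frac{\max(|A_{ij}|,d_j)}{s_j},\qquad B=2r\kappa.
\]
One step changes each $y_j/s_j$, and hence $h(y)$, by at most $\kappa$. The key fact is that no coordinate of $y$ can run ahead of the lowest one, whatever letters are read.

\begin{prop}[Confinement]\label{prop:conf}
Suppose that a segment of a run leads from $y$ to $y'$ and emits particles of total charge $n$. Then
\begin{equation}\label{eq:conf}
T(n)\ \leq\ \max_j\frac{y'_j-y_j}{s_j}\ \leq\ h(y')-h(y)+B.
\end{equation}
\end{prop}
\begin{proof}
Let $J$ be the set of colors selected in the segment. We have $y'-y=An+g$, where $n$ and $g$ are non-negative and supported in $J$. This gives the first inequality. We prove the second by induction on $|J|$, with $2\kappa|J|$ in place of $B$. It is trivial for $J=\emptyset$.

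Let $i\in J$, and let $y^-$ and $y^+$ be the vectors just before and just after the last step of the segment that selects $i$. Then $y^-_i/s_i=h(y^-)$, while $y_i/s_i\geq h(y)$. Hence
\[
\frac{y^+_i-y_i}{s_i}\leq h(y^-)+\kappa-h(y)\leq h(y^+)-h(y)+2\kappa.
\]
The segment from $y^+$ to $y'$ does not select $i$, so by induction
\[
\frac{y'_i-y^+_i}{s_i}\leq h(y')-h(y^+)+2\kappa(|J|-1).
\]
Adding these inequalities gives the required bound for $i$.

Now let $j\notin J$. If $n=0$, then $y'_j=y_j$ and $h(y')\geq h(y)$, and the bound holds. Otherwise the maximum principle provides $i\in J$ such that
\[
\frac{y'_j-y_j}{s_j}=\frac{(An)_j}{s_j}\leq\frac{(An)_i}{s_i}\leq\frac{y'_i-y_i}{s_i},
\]
and the bound for $j$ follows from that for $i$.
\end{proof}

\begin{proof}[Proof of $(4)\Rightarrow(1)$]
Let $y^{(0)}=\beta,y^{(1)},\ldots$ be the vectors of a run. Define the height and the state at time $\theta$ by
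\[
m^{(\theta)}=\max_{\theta'\leq\theta}\big\lfloor h(y^{(\theta')})-h(\beta)\big\rfloor,\qquad z^{(\theta)}=y^{(\theta)}-m^{(\theta)}s.
\]
The heights start at $0$ and never decrease. Since $T(n)\geq0$, Proposition \ref{prop:conf} shows that $h$ drops by at most $B$ along any segment. Hence
\begin{equation}\label{eq:window}
h(\beta)-B\leq h(z^{(\theta)})<h(\beta)+1.
\end{equation}
Applied to the segment that starts at time $0$, the proposition also gives
\[
h(z^{(\theta)})\leq z^{(\theta)}_j/s_j\leq h(z^{(\theta)})+B+\beta_j/s_j-h(\beta).
\]
So the states that occur in all the runs form a finite subset $\C$ of $\Z^r$.

The selected color does not change when a multiple of $s$ is added to $y$. It is therefore a function $\tau(z)$ of the state. If a step adds the vector $\xi$ to $y$, the height increases by $\max(0,\lfloor h(z+\xi)-h(\beta)\rfloor)$. Thus the new state and the increase in height depend only on the old state and on the letter.

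Give the state $z$ the color $\tau(z)$ and the offset $z_{\tau(z)}$. Record a particle emitted at time $\theta$ as $(m^{(\theta)},z^{(\theta)})$; this pair has the correct color and potential. Let $\Delta(z,z')$ be the set of increases in height along those words $\prt\gap^k$, $k\geq0$, that lead from $z'$ to $z$. Define $\Delta(z,o)$ in the same way, with the words $\gap^k$ that lead from the state $\beta$ to $z$.

Different values of $k$ lead to different vectors $y$, hence to different pairs $(m,z)$. Also, $\gap$ acts as a map from the finite set $\C$ to itself. So each of the sets $\Delta$ is empty, a singleton or an infinite arithmetic progression, and each of its elements comes from exactly one $k$. The partitions of this system therefore correspond bijectively to the words of $\W$.

Finally, if a segment has constant height, \eqref{eq:conf} and \eqref{eq:window} give $\eta_0|n|\leq2B+1$ for its charge. This bounds the number of particles at one height. By Proposition \ref{prop:bij}, the generating function of the system is $F$.
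\end{proof}

\begin{proof}[Proof of $(1)\Rightarrow(2)$]
Encode a partition of largest height $m$ by the word $W_0\cdots W_m$, where $W_k$ is the list, possibly empty, of the states of its particles of height $k$. The empty partition is encoded by the empty word. The alphabet is finite. A deterministic finite automaton recognizes these words: it remembers the state of the last particle and the number of heights since that particle, and eventual periodicity reduces this number to finitely many cases. Give an edge labelled $W$ the charge $\sum_{c\in W}e_{\tau(c)}$ and the offset $\sum_{c\in W}\delta(c)$.
\end{proof}

\subsection{From automata to admissibility}
We pass to the thermodynamic limit. It identifies an eigenvalue of the transfer matrix, and admissibility then expresses that particle densities are non-negative.

Let an automaton with generating function $F$ be given. Delete the vertices that cannot be reached from the initial vertex $v_0$. The \emph{transfer matrix} $M(x)$ has the entries $\sum_{\gamma:v\to v'}x^{\alpha(\gamma)}$. Each strongly connected component $G$ that contains a cycle gives an irreducible diagonal block of $M(x)$. Let $\lambda_G(x)$ be its Perron--Frobenius eigenvalue. It is a simple eigenvalue, so it is a real analytic function of $x\in\R_{>0}^r$. For $\nu\in\R_{>0}^r$, define $x(\nu)$ by
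\[
x_i(\nu)=\big(1-\exp(-d_i\nu_i)\big)\exp\big((A\nu)_i\big).
\]

\begin{prop}\label{prop:thermo}
There is a component $G$ such that $\lambda_G(x(\nu))=\exp(s\cdot\nu)$ for all $\nu\in\R_{>0}^r$.
\end{prop}
\begin{proof}
For $0<q<1$, let $f_v(n)$ be the sum of $q^{\text{energy}}$ over the paths of charge $n$ from $v$ to a final vertex. Then $f(n):=f_{v_0}(n)$ is the coefficient of $x^n$ in \eqref{eq:F}. Choose a path from $v_0$ to $v$, of length $L$, charge $\alpha$ and energy $\delta$. Prefixing it to the paths that start at $v$ gives
\begin{equation}\label{eq:prefix}
q^{\delta+L\,s\cdot n}f_v(n)\leq f(n+\alpha),
\end{equation}
so $f_v(n)$ is finite. Removing the first edge of a path gives, when all the $n_i$ are large,
\begin{equation}\label{eq:rec}
f_v(n)=\sum_{\gamma:v\to v'}q^{\delta(\gamma)+s\cdot(n-\alpha(\gamma))}f_{v'}(n-\alpha(\gamma)).
\end{equation}

Fix $\nu$, put $q=\exp(-1/N)$ and let $N\to\infty$. By \eqref{eq:F},
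\[
\frac{f(n-e_i)}{f(n)}=(1-q^{d_in_i})\,q^{A_{ii}-\beta_i-(An)_i}.
\]
Hence, for each fixed $\alpha\in\Z^r$, the ratio $f(n-\alpha)/f(n)$ tends to $x(\nu)^\alpha$, uniformly on the set of $n$ with $\max_i|n_i-N\nu_i|\leq2\sqrt N$. By \eqref{eq:prefix}, the ratios $\phi_v(n)=f_v(n)/f(n)$ are bounded on this set, independently of $N$. Dividing \eqref{eq:rec} by $f(n)$, we get
\[
\phi_v(n)=\exp(-s\cdot\nu)\sum_{\gamma:v\to v'}x(\nu)^{\alpha(\gamma)}\phi_{v'}(n-\alpha(\gamma))+o(1),
\]
uniformly on the box $\max_i|n_i-N\nu_i|\leq\sqrt N$. Average this relation over the box. A fixed shift of $n$ changes the average of a bounded function by $o(1)$. Along a subsequence, the averages thus converge to a vector $\bar\phi\geq0$ with
\[
\bar\phi_{v_0}=1,\qquad M(x(\nu))\,\bar\phi=\exp(s\cdot\nu)\,\bar\phi.
\]

Among the components on which $\bar\phi$ is not identically zero, choose one from which no other such component can be reached, and call it $G$. The restriction of $\bar\phi$ to $G$ is a non-zero, non-negative eigenvector of the block of $G$, with a positive eigenvalue. So $G$ contains a cycle, and the Perron--Frobenius theorem gives $\lambda_G(x(\nu))=\exp(s\cdot\nu)$.

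So far $G$ depends on $\nu$. The finitely many closed sets $\{\nu:\lambda_G(x(\nu))=\exp(s\cdot\nu)\}$ cover $\R_{>0}^r$, so one of them has an interior point. Both sides of its equation are real analytic, and it is therefore the whole of $\R_{>0}^r$.
\end{proof}

\begin{proof}[Proof of $(2)\Rightarrow(3)$]
Take $G$ as in Proposition \ref{prop:thermo}, and let $R$ bound the coordinates of the charges of the edges. Multiplying $x_i$ by $\zeta\geq1$ multiplies each entry of $M(x)$, and hence $\lambda_G(x)$, by a factor between $1$ and $\zeta^R$. So the densities
\[
\rho_i(\nu)=\frac{\partial\log\lambda_G}{\partial\log x_i}\big(x(\nu)\big)
\]
lie in $[0,R]$. Differentiating $\log\lambda_G(x(\nu))=s\cdot\nu$ with respect to $\nu_j$ gives
\begin{equation}\label{eq:tba}
s_j=\big(A\rho(\nu)\big)_j+\frac{d_j\,\rho_j(\nu)}{\exp(d_j\nu_j)-1}.
\end{equation}
In particular $A\rho(\nu)\leq s$.

Given $J$, let $\nu_j\to\infty$ for $j\in J$ and $\nu_j\to0$ for $j\notin J$. Along a subsequence, $\rho(\nu)$ tends to a vector $\rho^J\geq0$ with $A\rho^J\leq s$. For $j\in J$, the last term of \eqref{eq:tba} tends to $0$, so $(A\rho^J)_j=s_j$. For $j\notin J$, this term stays bounded while its denominator tends to $0$, so $\rho^J_j=0$. Thus $s$ is admissible.
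\end{proof}

This proves Theorem \ref{theo:explicit}, and with it Theorem \ref{theo:main}. Physicists will recognize in \eqref{eq:tba} the relation between the densities of particles and of holes in exclusion statistics \cite{Wu94}.

\subsection{Conditions of bounded range}
\begin{proof}[Proof of Theorem \ref{theo:ideal}(2)]
With $\eta$ as in \eqref{eq:strict}, choose $K\geq2$ such that
\begin{equation}\label{eq:K}
\eta(K-1)-B-2\kappa>\max_i\beta_i/s_i-h(\beta).
\end{equation}
Suppose that a sequence satisfies the congruences and the conditions of range at most $K$, but violates a condition $(u,v)$. Take $u$ maximal, and then $v$ minimal. We have $v-u>K$ and $(\pi_{u+1},\ldots,\pi_t)\in\I_s$. Put $j=c_u$.

No particle $\pi_{u'}$ with $u<u'<v$ has color $j$. Otherwise the conditions $(u,u')$ and $(u',v)$, which both hold, would together imply $(u,v)$. So the charge $n$ of $\pi_{u+2},\ldots,\pi_{v-1}$ satisfies $n_j=0$ and $|n|\geq K-1$.

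Consider the run that emits $(\pi_{u+1},\ldots,\pi_t)$. Just before an emission, $h(y)$ is the level of the emitted particle. Apply Proposition \ref{prop:conf} to the segment from just before $\pi_{v-1}$ to just before $\pi_{u+1}$. Together with \eqref{eq:strict}, it gives
\[
(An)_j/s_j\leq\lev(\pi_{u+1})-\lev(\pi_{v-1})+B-\eta(K-1).
\]
Let $\lambda'$ be the potential on the left side of the condition $(u,v)$. It is obtained from $\lambda_u$ by subtracting $(An)_j$ and at most two further entries of the $j$th row of $A$. As $\lev(\pi_u)\geq\lev(\pi_{u+1})$, we find
\[
\lambda'/s_j\geq\lev(\pi_{v-1})+\eta(K-1)-B-2\kappa.
\]
The right side of \eqref{eq:K} is non-negative, so $\lambda'/s_j>\lev(\pi_{v-1})$. If $v\leq t$, this implies the condition $(u,v)$. If $v=t+1$, then \eqref{eq:K} and $\lev(\pi_t)\geq h(\beta)$ give $\lambda'>\beta_j$, which again implies the condition. This is a contradiction.
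\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:ideal}(3)]
Suppose that $K$ exists. Regard the members of $\I_s$ as finite sets of particles, listed in decreasing order. A violated condition \eqref{eq:cond} of range at most $K$ involves only particles whose levels lie in an interval of length $K\kappa$. A violated condition \eqref{eq:ground} of range at most $K$ involves only particles of bounded level. The congruences and the conditions \eqref{eq:cond} are preserved when all levels increase by $d_1\cdots d_r$. A finite automaton that reads the particles by unit intervals of levels therefore recognizes $\I_s$. By part (1) and Theorem \ref{theo:explicit}, $s$ is admissible.
\end{proof}

\section{Proof of the corollaries}\label{sec:cor}
The matrices in the next lemma are known in linear complementarity as hidden Minkowski matrices \cite{ML89,PC85}. We include the short proof.

\begin{lem}\label{lem:pair}
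Suppose that $XA=Y$, where $X$ and $Y$ have non-positive entries off the diagonal. Suppose also that there is a row vector $\omega$ such that $\omega$, $\omega X$ and $\omega Y$ have positive entries. Then every integer vector $s$ such that $Xs$ has positive entries is a strictly admissible scale.
\end{lem}
\begin{proof}
For $J\subset[r]$, let $Z$ be the matrix whose $i$th column is that of $Y$ if $i\in J$, and that of $X$ otherwise. The matrix $\operatorname{diag}(\omega)Z$ has non-positive entries off the diagonal and positive column sums. Its inverse is therefore given by a convergent geometric series with non-negative terms, and $Z^{-1}\geq0$. So $\xi=Z^{-1}Xs$ has positive entries. The case $J=\emptyset$ shows that $X$ is invertible and that $s$ is positive. Multiplying $Z\xi=Xs$ by $X^{-1}$ gives
\[
s=A\sum_{i\in J}\xi_ie_i+\sum_{i\notin J}\xi_ie_i.
\]
We can thus take $\rho^J=\sum_{i\in J}\xi_ie_i$.
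\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:list}]
(1) The matrices $C^{-1}$ and $C'^{-1}$ have positive entries. Apply Lemma \ref{lem:pair} with $X=I\otimes C'$, $Y=C\otimes I$ and $\omega=(\one^{T}C^{-1})\otimes(\one^{T}C'^{-1})$. For $s$, take a positive multiple of $X^{-1}\one$ with integer entries.

(2) By Lemma \ref{lem:pd}, strict admissibility passes to principal submatrices. After adding an identity block, we may assume that $r=3$. Put $\rho_i=\sqrt{\det A_{[3]\setminus\{i\}}}$ and $s=A\rho$. Both vectors are positive, so $A_J^{-1}s_J$ is positive when $|J|$ is $1$ or $3$. Let $J=\{i,j\}$, and let $k$ be the third color. The entry of $A_J^{-1}s_J$ indexed by $i$ has the sign of
\[
A_{jj}s_i-A_{ij}s_j=\rho_k(\rho_i\rho_k+p),\qquad\text{where }p=A_{jj}A_{ik}-A_{ij}A_{jk}.
\]
This is positive, because $\rho_i^2\rho_k^2-p^2=A_{jj}\det A>0$. All the inequalities being strict, we can move $s$ to a nearby rational vector and clear denominators.

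(3) The quadratic form of \eqref{eq:four} is $3(n_1+n_2+n_3+n_4)^2$ plus a form in $n_1,n_2,n_3$ whose leading principal minors are $5,6,1$. So it is positive definite. Suppose that $s$ is admissible, and write $s=A\rho$ with $\rho\geq0$. The sets $J=\{1,4\}$ and $J=\{2,3\}$ force $s_1\geq s_4$ and $s_2\geq s_3$, that is,
\[
5\rho_1-3\rho_2-\rho_3\geq0,\qquad \rho_2-2\rho_1\geq0.
\]
Adding three times the second inequality to the first gives $\rho_1=\rho_3=0$, and then $\rho_2=0$. Hence $s$ is a multiple of $\one$. But for $J=\{1,2,3\}$ we have $A_J^{-1}\one=\frac1{16}(3,6,-4)$, which contradicts Lemma \ref{lem:pd}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:e8}]
The matrix $C^{-1}$ has positive integer entries, and $E(n)=n\cdot C^{-1}n$. Lemma \ref{lem:pair}, with $X=C$, $Y=2I$ and $\omega=s^T$, shows that $s$ is strictly admissible. Set all $x_i=1$ in Theorem \ref{theo:ideal} and use Theorem \ref{theo:wp}.
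\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sil}]
Subtract $0,\epsilon,2\epsilon,\ldots$ from the parts, starting with the smallest. The result is an arbitrary partition, in which a part of multiplicity $m$ accounts for $\lfloor m/2\rfloor$ pairs and $m-2\lfloor m/2\rfloor$ single parts. Therefore
\[
F_\epsilon=\sum_{n_1,n_2\geq0}\frac{q^{\epsilon\binom{n_1+2n_2}{2}+\binom{n_1+1}{2}+2n_2}\,x_1^{n_1}x_2^{n_2}}{(q;q)_{n_1}(q^2;q^2)_{n_2}}.
\]
This is \eqref{eq:F} for the positive definite matrix $A=\left(\begin{smallmatrix}\epsilon+1&2\epsilon\\2\epsilon&4\epsilon\end{smallmatrix}\right)$. The vector $A^{-1}s$ is a positive multiple of $\big(4\epsilon s_1-2\epsilon s_2,\ (\epsilon+1)s_2-2\epsilon s_1\big)$. We conclude by Lemma \ref{lem:pd} and Theorem \ref{theo:main}.
\end{proof}

\section{Closing remarks}\label{sec:end}
First, difference conditions force $A$ to be positive semi-definite. Let $s$ be admissible. Take a step function $\rho(\theta)\geq0$ on $[0,\infty)$, with compact support and $A\rho(\theta)\leq s$, and put $n(\theta)=\int_\theta^\infty\rho$. Then
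\[
\tfrac12\,n(0)\cdot An(0)=\int_0^\infty n(\theta)\cdot A\rho(\theta)\,d\theta\leq\int_0^\infty s\cdot n(\theta)\,d\theta.
\]
Equality holds when $\rho$ takes successively the values in \eqref{eq:greedy}, on intervals of lengths $\ell_1,\ldots,\ell_p$. The right side is linear in $\rho$. Averaging two such functions shows that $n\cdot An$ is midpoint convex on $\R_{\geq0}^r$, which proves the claim.

Second, the negative half of Theorem \ref{theo:main} concerns the series with all its variables, as is usual for weighted words. After the $x_i$ are specialized, a series with no admissible scale might still count partitions with difference conditions. We have also assumed that raising all the heights acts on the series by $x_i\mapsto x_iq^{s_i}$. Adjoining compound colors, as one does in passing from the right side of \eqref{eq:key} to its left side, replaces $A$ by a larger matrix, to which the criterion must be applied again. We do not know whether this can always remove the obstruction.

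Finally, the criterion is independent of $d$ and $\beta$, so it cannot by itself detect which series are infinite products. Still, Corollary \ref{cor:list} shows that it holds throughout the family $C\otimes C'^{-1}$ and, for positive definite matrices with non-negative entries, in ranks up to three. It would be interesting to know whether some modular Nahm sum has no admissible scale.

\end{document}
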